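\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{algorithm}{Algorithm}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Rare-event Probabilities for the Supremum of an Arbitrary Gaussian Field
from a Few Ordinary Sample Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the tail probability $w(b)=P(\sup_T f>b)$ of a Gaussian random field can be
computed to a prescribed relative error from a small number of ordinary sample paths. No
change of measure, knowledge of the correlation function, or regularity is required. For
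every centered field of unit variance, $n$ paths give an expected relative error of at most
$C(\Lambda+\log n)/\sqrt n$, where $C$ is universal and $\Lambda=\log\{w(b)/P(f(t)>b)\}$.
One may replace $\Lambda$ by the doubling dimension of the field, and then the number of paths
does not depend on $b$. Apart from the term $\log n$, the latter bound is sharp for the
estimator. The proof rests on an exact inequality: replacing a correlation function by a
sample correlation function never increases $w(b)$ on average. For fields on $N$ points with
arbitrary known means and variances, $O(\log^3N)$ paths serve all high levels at once, and the
remaining computation is nearly linear in $N$.
\end{abstract}

\section{Introduction}\label{SecIntro}

This paper asks how much simulation is needed to compute the high excursion probabilities of
a Gaussian random field on which no structure is imposed. Let $f$ be a separable Gaussian
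field on a set $T$, let $M=\sup_{t\in T}f(t)$, and let
\[
w(b)=P(M>b).
\]
As $w(b)$ is very small at high levels, errors are measured in relative terms.

\begin{definition}
An estimator $Z$ of $w>0$ has accuracy $(\varepsilon,\delta)$ if
$P(|Z/w-1|>\varepsilon)\le\delta$.
\end{definition}

Counting exceedances takes of the order of $1/w(b)$ sample paths. The usual remedy is to draw
paths from a tilted law, whose design and analysis depend on the covariance and on its local
behavior. We show that paths drawn from the original law already suffice. Suppose for the
moment that $f$ has mean zero and variance one. Take $n\ge2$ independent paths, form their sample
correlation function, and let $\hat w_n(b)$ be the excursion probability of the Gaussian field
with that correlation. Write $\Psi$ for the standard normal tail and put
\begin{equation}\label{Lambda}
\Lambda(b)=\log\frac{w(b)}{\Psi(b)},
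\end{equation}
so that $e^{\Lambda(b)}$ is the effective number of independent trials at level $b$. Our main
result implies that, whenever $b\ge1$ and $w(b)\le1/2$,
\begin{equation}\label{main}
E\Big|\frac{\hat w_n(b)}{w(b)}-1\Big|\le C\,\frac{\Lambda(b)+\log n}{\sqrt n}
\end{equation}
with a universal constant $C$. None of the $n$ paths needs to come near the level $b$.

The analysis has two parts. The first is the inequality $E\hat w_n(b)\le w(b)$, which holds for
every such field and all $b>0$, with no error term. We obtain it from an identity of
integral geometry. The second part shows that $\hat w_n(b)$ is seldom much smaller than $w(b)$.
For this it is enough to follow a single point at which the level is exceeded. The first part
takes care of all the other points, and this division is what gives the linear dependence on
$\Lambda$ in \eqref{main}.

The classical approximations of $w(b)$ require either a local expansion of the covariance, as
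in the double sum method \cite{Pit96}, or smooth paths, as in the Euler characteristic method
\cite{TTA05}. Adler, Blanchet and Liu \cite{ABL12} introduced importance sampling for
H\"older continuous fields, with a number of replicates polynomial in $b$. Li and Liu
\cite{LL15}, whose paper is our starting point, reduced the whole cost to a constant when the
correlation has an isotropic, regularly varying local expansion; see also \cite{LX18}. On $N$
arbitrary points, the estimator of \cite{ABL12,OMC19} can need a number of paths of order $N$.
The coverage algorithm of \cite{KLM89}, applied to a dense factorization of the covariance
matrix, takes of the order of $N^2$ operations once the factorization is available.

The estimator $\hat w_n$ is not new. It is the Gaussian multiplier bootstrap with normalized
coordinates. The general theory of that bootstrap \cite{CCK15,CCKK22} allows non-Gaussian data,
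but it controls the absolute error, at the rate $(\log^5N/n)^{1/4}$ for an arbitrary covariance.
It gives no relative accuracy once $w(b)$ is below that rate. Bounds of Cram\'er type, such as
those of \cite{KMB21}, confine $b$ to a range depending on $n$. For smooth fields, Taylor and
Worsley \cite{TW07} used the same normalized paths to estimate the coefficients of the
expected Euler characteristic without bias; see also \cite{TCPS23}, and \cite{GKZ19} for a
related invariance of convex cones under Gaussian maps. For the mean of the supremum, dimension
reduction combined with Slepian's inequality was used by Meka \cite{Meka15}, and dimension-free
sparsification is studied in \cite{Nad26}. These last two works do not address relative errors in
the tail.

The contributions are the following. First, \eqref{main} needs no assumption beyond the
normalization. For a fixed accuracy, $O(b^2)$ paths suffice for every bounded field, and
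$O(\log^2b)$ paths for every H\"older continuous field. Second, $\Lambda(b)$ can be replaced by the
doubling dimension of the canonical metric. The number of paths is then independent of $b$, as it
is for an ordinary expectation, without local stationarity or isotropy. Third, we prove the
exact inequality $E\hat w_n(b)\le w(b)$. Lastly, we prove a multiplicative form of Slepian's
inequality. It extends the method to arbitrary means and variances on $N$ points, uniformly in the
level. The resulting algorithm runs in nearly linear time whenever one path can be drawn in
nearly linear time.

Section \ref{SecPre} fixes the setting and lists the known results that we use. Section
\ref{SecMain} states the algorithm and the theorems. Section \ref{SecEx} gives examples,
including lower bounds. The theorems are proved in Sections \ref{SecMean}, \ref{SecRate} and
\ref{SecFinite}, and one auxiliary proposition is proved in the Supplemental Material.

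\section{Preliminaries: Gaussian random fields and rare-event simulation}\label{SecPre}

\subsection{Gaussian random fields}

By separability we may and do take $T$ countable. The mean and standard deviation of $f(t)$ are
$\mu(t)$ and $\sigma(t)>0$, the correlation function is $r(s,t)$, and
\[
\rho(s,t)=\{2(1-r(s,t))\}^{1/2}
\]
is the canonical metric. The field is \emph{standardized} if $\mu\equiv0$ and $\sigma\equiv1$.
A standardized field on a finite set can be written as $f(t)=\ip g{\theta_t}$, with $g$ a standard
Gaussian vector and $\theta_t$ unit vectors. We write $\varphi$ for the standard normal density,
$\Phi=1-\Psi$, and $\chi_k$ for the length of a standard Gaussian vector in $\R^k$. The letters
$C$ and $c$ denote positive universal constants that may change from line to line.

The following notion measures the dimension of a field at the resolution relevant to level $b$.
A similar combination of local width and covering numbers appears in the work of Mourtada
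\cite{Mou23} on the Wills functional.

\begin{definition}\label{DefD}
Let $f$ be standardized and $b\ge1$. A number $D\ge1$ is \emph{admissible} at level $b$ if there
are a finite partition $T_1,\dots,T_J$ of $T$ and points $t_i\in T_i$ such that, with
$\tau=\min(1,\sqrt D/b)$, the following hold for every $i$.
\begin{enumerate}
\item[D1] $\rho(t,t_i)\le\tau$ for all $t\in T_i$, and $E\sup_{T_i}f\le\tau\sqrt D$.
\item[D2] For every $\ell\ge1$, at most $(2\ell)^D$ indices $j$ satisfy
$\rho(t_i,t_j)\le\ell\sqrt D/b$.
\end{enumerate}
\end{definition}

The field has \emph{doubling dimension} at most $k$, where $k\ge1$, if every $\rho$-ball is covered by
$2^k$ balls of half the radius.

\begin{proposition}\label{PropD}
Let $f$ be standardized and $b\ge1$.
\begin{enumerate}
\item[(i)] If $f$ has doubling dimension at most $k$, then $D=Ck$ is admissible.
\item[(ii)] If $w(b)\le1/2$, then $D=C(1+\Lambda(b))$ is admissible.
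\end{enumerate}
\end{proposition}

We use the following classical facts. For G1--G3 and the isoperimetric inequality see
\cite{LT91}.
\begin{enumerate}
\item[G1] (Concentration.) Let $X$ be the supremum of a centered Gaussian family with variances
at most $s^2$, and suppose that $X$ has a finite median $m$. Then $|EX-m|\le s$, and for $x\ge0$,
$P(X>EX+x)\le e^{-x^2/(2s^2)}$ and $P(X>m+x)\le\Psi(x/s)$.
\item[G2] (Sudakov, Dudley.) If $f$ is standardized and $\mathcal N(x)$ is the least number of
$\rho$-balls of radius $x$ covering $S\subset T$, then
$c\sup_xx\sqrt{\log\mathcal N(x)}\le E\sup_Sf\le C\int_0^\infty\sqrt{\log\mathcal N(x)}\,dx$.
\item[G3] (Slepian.) For a standardized Gaussian vector $Y$, the probability
$P(Y_i>u_i\mbox{ for some }i)$ does not increase when the correlations are increased.
\item[G4] (Ehrhard \cite{Ehr83}; isoperimetry.) For such a vector, the function
$q(x)=\Phi^{-1}\{P(Y_i\le u_i+x\mbox{ for all }i)\}$ is concave, and $q(x)-x$ is nondecreasing.
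\item[G5] (Hypercontractivity \cite{Jan97}.) Let $z,z'$ be jointly Gaussian standard vectors with
cross-covariance $\kappa I$, and let $h\ge0$ be bounded. Then
$Eh(z)h(z')=\sum_{k\ge0}c_k\kappa^k$, where $c_k\ge0$ depends only on $h$ and $c_0=(Eh(z))^2$.
For $\kappa\in[0,1]$ the sum is at most $\{Eh(z)^{1+\kappa}\}^{2/(1+\kappa)}$.
\end{enumerate}

We also need two elementary lemmas. The first is known; see \cite{CCK15}.

\begin{lemma}\label{LemMono}
For a standardized field, $w(b)/\Psi(b)$ is nondecreasing in $b$.
\end{lemma}

\begin{proof}
By monotone convergence, assume that $T$ is finite and the $\theta_t$ are distinct. The density of
$M$ at $x$ is $\varphi(x)\sum_tP\{f(s)-r(s,t)f(t)\le(1-r(s,t))x\mbox{ for all }s\}$. The sum is
nondecreasing in $x$, and $w(b)/\Psi(b)$ is its average under the normal law conditioned on
$(b,\infty)$.
\end{proof}

\begin{lemma}\label{LemAngle}
Let $A$ be an invertible linear map between Euclidean planes whose singular values have ratio at
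most $\kappa$. Let $r$ be the cosine of the angle between two vectors, and $r'$ the cosine of the
angle between their images. Then $\kappa^{-2}(1-r)\le1-r'\le\kappa^2(1-r)$.
\end{lemma}

\begin{proof}
The map $\theta\mapsto A\theta/|A\theta|$ of the unit circle has speed
$|\det A|/|A\theta|^2\in[1/\kappa,\kappa]$, and $(1-\cos x)/x^2$ decreases on $(0,\pi]$.
\end{proof}

\subsection{Simulation of a union of half-spaces}\label{SecKLM}

The self-adjusting coverage algorithm of Karp, Luby and Madras \cite{KLM89} estimates the
probability of a union of $N$ events of known probabilities with accuracy $(\varepsilon,\delta)$
in $O(N\varepsilon^{-2}\log(1/\delta))$ steps. A step either selects an event in proportion to its
probability and samples from it, or tests whether a sample belongs to a given event. We count
arithmetic operations, evaluations of $\Psi$, and draws of uniform, normal and truncated normal
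variables as single operations. For half-spaces of $\R^n$ under the standard Gaussian law, a step
then takes $O(n+\log N)$ operations, however small the probabilities are.

\section{Main results}\label{SecMain}

\subsection{The algorithm}

The inputs are the functions $\mu$ and $\sigma$ and a source of independent sample paths.

\begin{algorithm}\label{Alg}
Fix $n\ge2$.
\begin{itemize}
\item[Step 1.] Draw independent copies $f_1,\dots,f_n$ of $f$ from its original law.
\item[Step 2.] Set $F(t)=(f_1(t)-\mu(t),\dots,f_n(t)-\mu(t))$ and $\hat\theta_t=F(t)/|F(t)|$.
\item[Step 3.] With $u_t=(b-\mu(t))/\sigma(t)$ and $g$ an independent standard Gaussian vector in
$\R^n$, output
\begin{equation}\label{est}
\hat w_n(b)=P\big(\ip g{\hat\theta_t}>u_t\mbox{ for some }t\in T\mid f_1,\dots,f_n\big).
\end{equation}
\end{itemize}
\end{algorithm}

Steps 1 and 2 do not involve $b$. Step 3 is an integral over $\R^n$ and needs no further access to
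the field. For finite $T$ it is evaluated as in Section \ref{SecKLM}.

\subsection{The main results}

The first theorem gives the sign of the bias.

\begin{theorem}\label{ThmMean}
For every standardized Gaussian field, every $b>0$ and every $n\ge2$,
\[
E\hat w_n(b)\le E\hat w_{n+1}(b)\le w(b).
\]
\end{theorem}

The second theorem bounds the relative error.

\begin{theorem}\label{ThmRate}
Let $f$ be a standardized Gaussian field, let $b\ge1$, and let $D$ be admissible at level $b$.
Then, for every $n\ge2$,
\[
E\Big|\frac{\hat w_n(b)}{w(b)}-1\Big|\le C\,\frac{D+\log n}{\sqrt n}.
\]
In particular, \eqref{main} holds whenever $w(b)\le1/2$. If $f$ has doubling dimension at most $k$,
the left side is at most $C(k+\log n)/\sqrt n$ for all $b\ge1$.
\end{theorem}

Let $\varepsilon,\delta\in(0,1/2)$. By Markov's inequality,
$n=C\varepsilon^{-2}(D+\log(1/\varepsilon))^2$ paths give accuracy $(\varepsilon,1/4)$. The median of
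$C\log(1/\delta)$ independent copies of the estimator then has accuracy $(\varepsilon,\delta)$.

The third theorem allows arbitrary means and variances. For $u\in\R^T$, let $w[u]$ be the
probability that $f(t)>\mu(t)+\sigma(t)u_t$ for some $t$, and let $\hat w_n[u]$ be the right side
of \eqref{est}.

\begin{theorem}\label{ThmFinite}
Let $f$ be a Gaussian field on $N\ge3$ points, let $\varepsilon,\delta\in(0,1/2)$, and let
\[
n\ge n_0=C\varepsilon^{-2}(\log N)^2\log(N/\delta).
\]
With probability at least $1-\delta$,
\[
|\hat w_n[u]-w[u]|\le\varepsilon w[u]\qquad\mbox{for all $u\in\R^T$ such that $w[u]\le1/4$.}
\]
Consequently, if $w(b)\le1/4$, an estimator of $w(b)$ with accuracy $(\varepsilon,\delta)$ can be
computed from $O(n_0)$ ordinary sample paths and $O(Nn_0\varepsilon^{-2}\log(1/\delta))$ further
operations. The implied constants are universal.
\end{theorem}

\begin{remark}
Theorem \ref{ThmRate} bounds the number of paths, not the number of arithmetic operations. Where the
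algorithm of \cite{LL15} applies, its total cost is bounded in $b$, and ours is not. Without
structural information, however, a cost of order $N$ cannot be avoided. Suppose that all the
coordinates coincide, except possibly for one independent coordinate in an unknown position. At
high levels that coordinate nearly doubles $w(b)$, and finding it takes of the order of $N$
inspections.
\end{remark}

\begin{remark}
The proof of Theorem \ref{ThmFinite} uses the law of the paths only through the concentration of
$2\times2$ sample covariance matrices. It therefore applies to non-Gaussian data with the same mean
and covariance as $f$, provided that standardized linear combinations of two coordinates are
uniformly sub-Gaussian. The constant $C$ then depends on the sub-Gaussian bound.
\end{remark}

\section{Examples}\label{SecEx}

All fields in this section are standardized. The first three examples apply Theorem
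\ref{ThmRate}, and the last two give lower bounds.

\begin{example}
Let $T\subset\R^d$ be bounded. Suppose that $1-r(s,t)$ lies between two constant multiples of
$\sum_jV_j(|s_j-t_j|)$, where each $V_j$ is increasing and regularly varying at zero with a
positive index. Then the doubling dimension is finite, and
$O(\varepsilon^{-2}\log^2(1/\varepsilon))$ paths give expected relative error $\varepsilon$ at every
level $b\ge1$. This includes locally stationary fields and the anisotropic fields left aside in
\cite{LL15}. No local expansion is needed, and $T$ may be a fractal.
\end{example}

\begin{example}
Let $T\subset\R^d$ be bounded, and suppose only that $1-r(s,t)=O(|s-t|^\alpha)$. Piterbarg's
inequality \cite[Theorem 8.1]{Pit96} states that $w(b)=O(b^{2d/\alpha}\Psi(b))$. Hence
$\Lambda(b)\le(2d/\alpha)\log b+O(1)$, and $O(\log^2b)$ paths suffice for a fixed accuracy.
\end{example}

\begin{example}
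Let $f$ be any bounded field, and let $m$ be the median of $M$. For $b\ge\max(1,m)$, G1 gives
$\Lambda(b)\le\log\{\Psi(b-m)/\Psi(b)\}\le2mb$. Thus $O(b^2)=O(\log(1/w(b)))$ paths suffice for a
fixed accuracy.
\end{example}

\begin{example}[The rate is sharp for the estimator]
Let $1\le k<n$ and $f(t)=\ip gt$, where $t$ ranges over a small cap of the unit sphere in
$\R^{k+1}$. The doubling dimension is at most $Ck$. For any convex body $S$ in that sphere, polar
coordinates show that $P(\sup_Sf>b)/P(\chi_{k+1}>b)$ tends to the normalized volume of $S$. The image
of the cap under $t\mapsto\hat\theta_t$ is a convex body in another $k$-dimensional unit sphere. Hence
$\hat w_n(b)/w(b)$ tends almost surely, as $b\to\infty$, to the ratio of the two volumes.

As the cap shrinks, this ratio tends to the Jacobian $\det(\Gamma^\top\Gamma)^{1/2}\chi_n^{-k}$, where
$\Gamma$ is a standard Gaussian $(n-1)\times k$ matrix independent of $\chi_n$. The density of
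$\log\chi_n$ is at most $C\sqrt n$, so that of the logarithm of the Jacobian is at most $C\sqrt n/k$.
By Fatou's lemma, for a small enough cap,
\[
\liminf_{b\to\infty}E|\hat w_n(b)/w(b)-1|\ge c\min(1,k/\sqrt n).
\]
\end{example}

\begin{example}[No estimator avoids a dependence on $\Lambda$]\label{ExCube}
On $T=\{-1,1\}^k$ consider
\[
f_\lambda(t)=(1-k\lambda^2/b^2)^{1/2}g_0+\frac\lambda b\sum_{j=1}^kt_jg_j ,
\]
where $g_0,\dots,g_k$ are independent standard normals. Here $\Lambda(b)\le k\log2$. By symmetry,
$w(b)=2^kP(f_\lambda(1,\dots,1)>b,\ g_1,\dots,g_k>0)$, so that $w(b)/\Psi(b)\to(2\Phi(\lambda))^k$ as
$b\to\infty$. Compare $\lambda=1$ with $\lambda=1+c_0/\sqrt{nk}$ for large $b$. The two values of
$\log w(b)$ differ by at least $cc_0\sqrt{k/n}$. The Kullback--Leibler divergence between the two laws of
$n$ paths is at most $Cc_0^2$, so their total variation distance is at most $1/2$ when $c_0$ is
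small. For one of the two fields, therefore, any estimator based on $n$ paths has relative error at
least $c\min(1,\sqrt{k/n})$ with probability at least $1/4$.
\end{example}

Theorem \ref{ThmRate} and Example \ref{ExCube} place the optimal worst-case number of paths between
$c\Lambda\varepsilon^{-2}$ and $C(\Lambda+\log(1/\varepsilon))^2\varepsilon^{-2}$, for $\Lambda\ge1$ and
small $\varepsilon$. We do not know whether a different estimator attains the lower bound.

\section{Proof of Theorem \ref{ThmMean}}\label{SecMean}

For a finite set $\Theta$ of unit vectors in a Euclidean space, let
$W(\Theta)=P(\max_{\theta\in\Theta}\ip g\theta>b)$. The theorem follows from a statement about
removing one dimension.

\begin{proposition}\label{PropStep}
Let $m\ge3$ and $b>0$, let $\Theta\subset\R^m$ be a finite set of unit vectors, and let $v$ be a uniform
unit vector. Let $\Theta_v=\{\Pi\theta/|\Pi\theta|:\theta\in\Theta\}$, where $\Pi$ is the orthogonal
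projection onto $v^\perp$. Then $EW(\Theta_v)\le W(\Theta)$.
\end{proposition}

To deduce the theorem, suppose first that $T$ is finite, and let $\hat\Theta_m$ be the set of vectors
$\hat\theta_t$ built from $m$ paths. The law of the $\R^m$-valued field $F$ is rotation invariant.
Hence $(\hat\Theta_m)_v$ has, up to an isometry, the law of $\hat\Theta_{m-1}$, and
$E\hat w_{m-1}(b)\le E\hat w_m(b)$. As $m\to\infty$ the sample correlations converge almost surely,
and therefore $E\hat w_m(b)\to w(b)$. Monotone convergence extends the inequalities to countable $T$.

The rest of this section proves Proposition \ref{PropStep}.

\subsection{Two ways to enter a half-space}

Let $A=\{x:\max_\Theta\ip x\theta>b\}$. Given $v$, let $y$ be a standard Gaussian vector in $v^\perp$,
and consider the half-ellipse
\[
x(\psi)=y\cos\psi+bv\sin\psi,\qquad-\pi/2\le\psi\le\pi/2 .
\]
For a unit vector $\theta$ we have
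$\max_\psi\ip{x(\psi)}\theta=(\ip y\theta_+^2+b^2\ip v\theta^2)^{1/2}$. This exceeds $b$ exactly when
$\ip y\theta>b|\Pi\theta|$. Consequently
\[
EW(\Theta_v)=P(\mbox{the curve meets }A).
\]
The curve starts at $-bv$, which almost surely lies outside the closure of $A$. It enters the
half-space $\{\ip x\theta>b\}$ at most once, and does so with probability $\Psi(b)$. On that event let
$X_\theta$ be the point of entry. If the half-space of $\theta$ is the first to be entered, then
$X_\theta$ belongs to the face
\[
\mathcal F_\theta=\{x:\ip x\theta=b,\ \ip x{\theta'}\le b\mbox{ for all }\theta'\in\Theta\}.
\]
Thus
\begin{equation}\label{entry}
EW(\Theta_v)\le\sum_{\theta\in\Theta}P(X_\theta\mbox{ is defined and lies in }\mathcal F_\theta).
\end{equation}

Next, on the event $\{\ip g\theta>b\}$, let $Y_\theta=bg/\ip g\theta$. This is where the segment from $0$
to $g$ enters the same half-space. It lies in $\mathcal F_\theta$ exactly when $\theta$ maximizes
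$\ip g\cdot$ over $\Theta$. The maximizer is almost surely unique, so
\begin{equation}\label{radial}
W(\Theta)=\sum_{\theta\in\Theta}P(Y_\theta\mbox{ is defined and lies in }\mathcal F_\theta).
\end{equation}

We show that $X_\theta$ and $Y_\theta$ have the same sub-probability law, which by \eqref{entry} and
\eqref{radial} proves the proposition. Both laws live on the hyperplane $\{\ip x\theta=b\}$, have mass
$\Psi(b)$, and are invariant under the orthogonal maps that fix $\theta$. It is therefore enough to show
that $|X_\theta|$ and $|Y_\theta|$ have proportional densities.

\subsection{The two densities}

For $R>b$ write $s=\sqrt{R^2-b^2}$. The symbol $\propto$ hides factors that depend only on $m$ and $b$.

The cosine of the angle between $g$ and $\theta$ is independent of $|g|$ and has density proportional to
$(1-x^2)^{(m-3)/2}$. We have $|Y_\theta|=R$ exactly when this cosine is $b/R$ and $|g|>R$. So the density
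of $|Y_\theta|$ is proportional to
\begin{equation}\label{densY}
s^{m-3}R^{1-m}P(\chi_m>R).
\end{equation}

For $X_\theta$, condition on $\varrho=|y|$, which has density proportional to
$\varrho^{m-2}e^{-\varrho^2/2}$. Entry is possible only if $\varrho>b$. By rotation invariance we may
fix the curve and take $\theta$ uniform on the sphere. With $R=|x(\psi)|$ we have
$s=\sqrt{\varrho^2-b^2}\cos\psi$. Put $q=-\sqrt{\varrho^2-b^2}\sin\psi$, so that $\varrho^2=R^2+q^2$.
The velocity $x'(\psi)$ has radial component $qs/R$ and a transversal component of length $b\varrho/R$.

The unit vectors with $\ip{x(\psi)}\theta=b$ are $\theta=bx(\psi)/R^2+(s/R)e$, where $e$ is a unit vector
orthogonal to $x(\psi)$. They form a sphere of measure proportional to $(s/R)^{m-2}$. As $\psi$ increases,
this sphere moves inside the unit sphere with normal velocity
\[
\frac{\ip{x'(\psi)}\theta}{s}=\frac b{R^2}(q+\varrho e_1),
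\]
where $e_1$ is the coordinate of $e$ along the transversal velocity. By the area formula, the probability
of an entry during $d\psi$ is proportional to $s^{m-2}R^{-m}E(q+\varrho e_1)_+\,d\psi$, with $e$ uniform on
the unit sphere of $\R^{m-1}$. Now $\varrho\,d\varrho\,d\psi=ds\,dq$ and $s\,ds=R\,dR$. Hence the density of
$|X_\theta|$ is proportional to
\begin{equation}\label{densX}
s^{m-3}R^{1-m}\mathcal I(R),\qquad
\mathcal I(R)=\int_{\R}\varrho^{m-3}e^{-\varrho^2/2}E(q+\varrho e_1)_+\,dq .
\end{equation}
The variable $u=\varrho e_1$ has density proportional to $\varrho^{3-m}(\varrho^2-u^2)^{(m-4)/2}$ on
$|u|<\varrho$. Therefore
\[
\mathcal I(R)\propto\iint_{u^2<R^2+q^2}(q+u)_+(R^2+q^2-u^2)^{(m-4)/2}e^{-(R^2+q^2)/2}\,du\,dq .
\]
Substitute $a=q+u>0$ and $t=R^2+q^2-u^2>0$. The Jacobian is $2a$, and $2q=a+(t-R^2)/a$. For every real $k$
one has the classical integral
\[
\int_0^\infty e^{-(a+k/a)^2/8}\,da=\sqrt{2\pi}\,e^{-k_+/2}.
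\]
Using it with $k=t-R^2$, and then integrating by parts, we get
\[
\mathcal I(R)\propto\int_0^\infty t^{(m-4)/2}e^{-\max(t,R^2)/2}\,dt
=\frac1{m-2}\int_{R^2}^\infty t^{(m-2)/2}e^{-t/2}\,dt\propto P(\chi_m>R).
\]
Thus \eqref{densX} is proportional to \eqref{densY}, and Proposition \ref{PropStep} is proved.

\section{Proof of Theorem \ref{ThmRate}}\label{SecRate}

The last two assertions follow from the first and Proposition \ref{PropD}. For the first, monotone
convergence lets us assume that $T$ is finite and contains the centers $t_1,\dots,t_J$. Then
$f(t)=\ip g{\theta_t}$ and $\hat\theta_t=G\theta_t/|G\theta_t|$, where $G$ is a standard Gaussian matrix
with $n$ rows. A subscript $j$ stands for $t_j$. A hat marks a quantity computed from the $\hat\theta_t$ in
place of the $\theta_t$. Write $w=w(b)$ and $\hat w=\hat w_n(b)$. By Theorem \ref{ThmMean},
\begin{equation}\label{oneside}
E|\hat w-w|=2E(w-\hat w)_++E(\hat w-w)\le2E(w-\hat w)_+ .
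\end{equation}
So it suffices to bound $\hat w$ from below.

\subsection{A local representation}

Put $p=\varphi(b)/b$. Since $b\ge1$, we have $\Psi(b)\le p\le2\Psi(b)$. Let
\[
H_t=b(f(t)-b),\qquad H^*=\max_tH_t,\qquad S=\sum_{j=1}^Je^{H_j},\qquad\pi_j=e^{H_j}/S ,
\]
and let $t^*$ be the first maximizer of $H$ in some fixed ordering. For a given $i$, write
$g=(b+y/b)\theta_i+z$ with $z\perp\theta_i$. Then $z$ is standard Gaussian on $\theta_i^\perp$ and
independent of $y$, and $y$ has density $pe^{-y}\beta(y)$, where $\beta(y)=e^{-y^2/(2b^2)}\le1$. With
$r=r(t,t_i)$ and $\rho=\rho(t,t_i)$,
\begin{equation}\label{H}
H_t=ry+b\ip z{\theta_t}-b^2\rho^2/2 .
\end{equation}
In particular $H_i=y$. The variance of $\ip z{\theta_t}$ is at most $\rho^2$, so
\begin{equation}\label{half}
E_ze^{H_t/2}\le e^{ry/2-b^2\rho^2/8}.
\end{equation}
Writing $\rho_{ij}=\rho(t_i,t_j)$ and integrating over $y>0$, we obtain
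\begin{equation}\label{pair}
P(H_i>0,\ H_j>0)\le2pe^{-b^2\rho_{ij}^2/8}.
\end{equation}
Following the device of Siegmund and Yakir \cite{SY00}, we insert $\sum_i\pi_i=1$ and find
\begin{equation}\label{rep}
w=p\sum_{i=1}^J\int E_z\Big[\frac{I(H^*>0)}S\Big]\beta(y)\,dy .
\end{equation}
Given $G$, formulas \eqref{H}, \eqref{half} and \eqref{rep} also hold with hats, $z$ being replaced by a
standard Gaussian vector $\xi$ on $\hat\theta_i^\perp\subset\R^n$. The next lemma controls distant centers
for both fields.

\begin{lemma}\label{LemFar}
Fix $i$ and $L\ge CD$, and let $\sum'$ denote summation over the $j$ with $b^2\rho_{ij}^2>L$. Then
$\sum'e^{-b^2\rho_{ij}^2/8}\le e^{-cL}$. If also $L\le n-1$, then
$\sum'Ee^{-b^2\hat\rho_{ij}^2/8}\le e^{-cL}$.
\end{lemma}

\begin{proof}
Let $\lambda=b^2\rho_{ij}^2/L>1$. We claim that the $j$th term of either sum is at most
$2(e\lambda)^{-cL}$. For the first sum this follows from $\lambda\ge\log(e\lambda)$.

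For the second sum, let $r=r(t_i,t_j)$ and $\eta=\sqrt{1-r^2}$. The vector $G\theta_j$ has component
$rR+\eta Z$ along $\hat\theta_i$ and an orthogonal part of length $\eta\chi$. Here
$R=|G\theta_i|\sim\chi_n$, $Z\sim N(0,1)$ and $\chi\sim\chi_{n-1}$ are independent. Let
$B=\chi^2/(R^2+Z^2+\chi^2)$. If $r\ge0$, then
$\hat\rho_{ij}^2\ge\eta^2\chi^2/|G\theta_j|^2\ge\rho_{ij}^2B/2$. If $r<0$, then
$\hat r\le|Z|/\sqrt{Z^2+\chi^2}$, and so $\hat\rho_{ij}^2\ge B\ge\rho_{ij}^2B/4$. The variable $B$ has the
Beta$(a,a+1)$ law with $a=(n-1)/2$, whence
\[
P(B\le x)\le x^a\,\Gamma(2a+1)/\Gamma(a+1)^2\le(4x)^a .
\]
Taking $x=1/(4\sqrt{e\lambda})$ gives
$Ee^{-b^2\hat\rho_{ij}^2/8}\le e^{-cL\sqrt\lambda}+(e\lambda)^{-(n-1)/4}$, and the claim follows.

By D2, at most $(8L/D)^{D/2}2^{kD/2}$ indices have $\lambda\in(2^k,2^{k+1}]$. Summing over $k\ge0$ proves
the lemma when $L/D$ is large enough.
\end{proof}

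Lemma \ref{LemFar} and D2 give $\sum_je^{-b^2\rho_{ij}^2/8}\le e^{CD}$. Apply the Cauchy--Schwarz
inequality to the number of $j$ with $H_j>0$. By \eqref{pair} we get $w\ge(J\Psi(b))^2/(2pJe^{CD})$, that is,
\begin{equation}\label{lower}
Jp\le e^{CD}w .
\end{equation}

Choose large universal constants $C_0$, $C_1$, $C_2$, in this order, and set
\[
K_0=C_0(D+\log n),\qquad K=C_1K_0,\qquad L=C_2K,\qquad\varepsilon=L/\sqrt n .
\]
By \eqref{lower}, $Jpe^{-K_0}\le w/n$. We may assume that $\varepsilon\le1$, since otherwise the theorem
follows from \eqref{oneside}. In the coordinates $(y,z)$ attached to $i$, define
\[
a_i(y,z)=\frac{I\big(H^*>0,\ |y|\le K,\ b^2\rho^2(t^*,t_i)\le K\big)}S,\qquad
h_i(z)=\int a_i(y,z)\beta(y)\,dy .
\]
Since $S\ge e^y$, we have $a_i\le e^K$ and $h_i\le e^{2K}$. Let $\hat a_i(y,\xi)=I(\hat H^*>0)/\hat S$.

For each $i$ we couple the two fields by setting
\begin{equation}\label{couple}
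z=G^\top\omega,\qquad\omega=\xi/|\xi| .
\end{equation}
This $z$ lies in $\theta_i^\perp$ because $\omega\perp G\theta_i$. It is standard Gaussian there, because
the restriction of $G$ to $\theta_i^\perp$ is independent of $(G\theta_i,\xi)$. Let $E_\xi$ denote expectation
over $\xi$ with $G$ fixed, and put $U_i=E_\xi h_i(G^\top\omega)$. By \eqref{rep} with hats,
$(w-\hat w)_+\le I_1+I_2+I_3$, where
\begin{align*}
I_1&=w-p\sum_iEh_i(z),\qquad I_2=p\sum_i\big(Eh_i(z)-U_i\big)_+,\\
I_3&=p\sum_i\int E_\xi\big(a_i(y,z)-\hat a_i(y,\xi)\big)_+\beta(y)\,dy .
\end{align*}
Note that $I_1\ge0$ by \eqref{rep}. We show that each term has expectation at most $C\varepsilon w$.

\subsection{The $I_1$ term}

By \eqref{rep},
\[
I_1=\sum_iE\big[\pi_i;\ H^*>0,\mbox{ and }|H_i|>K\mbox{ or }b^2\rho^2(t^*,t_i)>K\big].
\]
Let $T_j$ be the cell that contains $t^*$. We distinguish three cases.

\paragraph{Case 1: $H_j<-K_0$.} Use the coordinates attached to $j$. On $T_j$ we have $r\ge1/2$. By
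\eqref{H}, if $y=-x<0$ and $H_t>0$ for some $t\in T_j$, then $X=b\max_{T_j}\ip z{\theta_t}$ exceeds $x/2$. By
Jensen's inequality and D1, $EX\le D$, and the variables in the maximum have variances at most $D$. Hence
$P(X>x/2)\le e^{-2x}$ for $x\ge64D$, by G1. As $\sum_i\pi_i=1$, this case contributes at most
$Jp\int_{K_0}^\infty e^{x}e^{-2x}dx=Jpe^{-K_0}$.

\paragraph{Case 2: $H_i>K$.} The contribution is at most $\sum_iP(H_i>K)\le Jpe^{-K}$.

\paragraph{Case 3: $H_j\ge-K_0$ and $H_i\le K$.} Now either $b^2\rho_{ij}^2>K/4$ or $H_i<-K$. We always have
$\pi_i\le\min(1,e^{H_i-H_j})\le e^{(H_i-H_j)/2}$. When $H_i<-K$, the last bound improves by the factor
$e^{-(K-K_0)/2}$. By \eqref{half}, in the coordinates attached to $j$,
\[
E\big[e^{(H_i-H_j)/2};\ H_j\ge-K_0\big]\le pe^{2K_0}e^{-b^2\rho_{ij}^2/8}.
\]
Summing over all pairs $(i,j)$ with Lemma \ref{LemFar}, we bound the contribution by
\[
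Jpe^{2K_0}\big(e^{-cK}+e^{CD-(K-K_0)/2}\big)\le Jpe^{-K_0},
\]
provided that $C_1$ is large.

The three cases give $I_1\le3w/n$.

\subsection{The $I_2$ term}

The indices with $Eh_i(z)<e^{-K}$ contribute at most $Jpe^{-K}\le w/n$. For any other $i$, let
$h=h_i/Eh_i(z)$, so that $Eh(z)=1$ and $0\le h\le e^{3K}$. Condition on $G\theta_i$. For unit vectors
$\omega,\omega'$ in $\hat\theta_i^\perp$, the vectors $G^\top\omega$ and $G^\top\omega'$ are standard Gaussian with
cross-covariance $\kappa I$, where $\kappa=\ip\omega{\omega'}$. For independent uniform $\omega,\omega'$, the
law of $\kappa$ is symmetric. So G5 gives
\[
E\Big(\frac{U_i}{Eh_i(z)}-1\Big)^2=EQ(\kappa),\qquad Q(\kappa)=\sum_{k\ge1}c_{2k}\kappa^{2k}.
\]
The bound in G5 yields $Q(\kappa)\le e^{6K|\kappa|}$. Since $Q(\kappa)/\kappa^2$ increases with $|\kappa|$,
comparison with $|\kappa|=1/K$ shows that $Q(\kappa)\le CK^2\kappa^2e^{6K|\kappa|}$ for all $\kappa$. Finally,
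$P(\sqrt n|\kappa|>x)\le Ce^{-cx^2}$ and $K\le\sqrt n$, so $EQ(\kappa)\le CK^2/n$. As
$p\sum_iEh_i(z)\le w$, we conclude that $EI_2\le C\varepsilon w$.

\subsection{The $I_3$ term}

Fix $i$ and $y$ with $|y|\le K$. Call $t$ \emph{near} if $b^2\rho^2(t,t_i)\le L$, and \emph{far} otherwise. By
D1 and D2, the near points lie in at most $(4\sqrt{L/D})^D\le e^L$ cells. Let $s=\min(2,\sqrt L/b)\ge\tau$.
The maximum of $\ip z{\theta_t}$ over the near points of one cell has mean at most $\tau\sqrt D$, and the
variables involved have variances at most $s^2$. Hence, by G1 and symmetry, the event
\begin{equation}\label{good}
|\ip z{\theta_t}|\le4s\sqrt L\qquad\mbox{for all near }t
\end{equation}
has probability at least $1-e^{-L}$.

\begin{lemma}\label{LemNear}
Condition on a value of $z$ that satisfies \eqref{good}, and let $t$ be near. Outside an event of conditional
probability at most $Ce^{-cn}$,
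\[
|\hat H_t-H_t|\le C\varepsilon(1+V),
\]
where $V\ge0$ satisfies $P(V>x\mid z)\le Ce^{-cx^2}$.
\end{lemma}

\begin{proof}
Let $r=r(t,t_i)$, $\rho=\rho(t,t_i)$, $\eta=\sqrt{1-r^2}$ and $\zeta=\ip z{\theta_t}$. By \eqref{good},
$\zeta^2\le CL$ and $b|\zeta|\le CL$. Complete $\hat\theta_i,\omega$ to an orthonormal basis of $\R^n$. In this
basis the rows of $G$, restricted to $\theta_i^\perp$, are independent standard Gaussian vectors. They are
independent of $R=|G\theta_i|$ and $|\xi|$, and the second of them is $z$. So $G\theta_t$ has first coordinate
$rR+\eta Z$, second coordinate $\zeta$, and a remaining part of length $\eta\chi$, where $Z\sim N(0,1)$ and
$\chi\sim\chi_{n-2}$. The variables $R,|\xi|,Z,\chi$ are independent of $z$. Put
\[
V=\max\big(|R-\sqrt n|,\ \big||\xi|-\sqrt n\big|,\ |\chi-\sqrt n|,\ |Z|\big),\qquad\gamma=V/\sqrt n .
\]
Then $V$ has the stated tail, and $\gamma\le1/10$ outside an event of probability $Ce^{-cn}$.

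Suppose that $\gamma\le1/10$. The planar vector $n^{-1/2}(rR+\eta Z,\eta\chi)$ is the image of the unit vector
$(r,\eta)$ under a triangular matrix that is within $2\gamma$ of the identity and preserves the positive first
axis. Its length is $1+O(\gamma)$. By Lemma \ref{LemAngle}, the cosine of its angle with the first axis is
$r+O(\rho^2\gamma)$. Restoring the coordinate $\zeta/\sqrt n$, we find
\[
|\hat r-r|\le C(\rho^2\gamma+\zeta^2/n),\qquad
\Big|\frac{|\xi|}{|G\theta_t|}-1\Big|\le C(\gamma+\zeta^2/n).
\]
By \eqref{H} and \eqref{couple},
\[
\hat H_t-H_t=(y+b^2)(\hat r-r)+b\zeta\Big(\frac{|\xi|}{|G\theta_t|}-1\Big).
\]
Since $|y|\le L$, $\rho\le2$ and $b^2\rho^2\le L$, this is at most $C(L\gamma+L^2/n)\le C\varepsilon(1+V)$ in
absolute value.
\end{proof}

From $1/S-1/\hat S\le S^{-1}\min\{1,(\hat S/S-1)_+\}$ we obtain
$(a_i-\hat a_i)_+\le a_i(R_1+R_2+R_3)$, where
\[
R_1=I(\hat H_{t^*}\le0),\qquad
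R_2=1\wedge\sum_{j\ \rm near}\pi_j\big(e^{\hat H_j-H_j}-1\big)_+,\qquad
R_3=1\wedge\frac1S\sum_{j\ \rm far}e^{\hat H_j}.
\]
The quantities $a_i$, $\pi_j$, $t^*$ and $H^*$ depend only on $(y,z)$.

\paragraph{The far centers and the failure of \eqref{good}.} We have $a_i\le e^K$, $S\ge e^{-K}$ and
$1\wedge x\le\sqrt x$. By \eqref{half} with hats and Lemma \ref{LemFar},
\[
E[a_iR_3]\le e^{3K/2}\sum_{j\ \rm far}Ee^{\hat H_j/2}\le e^{2K-cL}\le e^{-2K}
\]
when $C_2$ is large. The failure of \eqref{good} contributes at most $2e^{K-L}\le e^{-2K}$ to
$E[a_i(R_1+R_2)]$. After integration over $|y|\le K$ and summation over $i$, these two parts add at most
$4KJpe^{-2K}\le2w/n$ to $EI_3$. From now on $z$ satisfies \eqref{good}.

\paragraph{The near centers.} There are at most $e^L$ of them, and $\sum_j\pi_j=1$. Lemma \ref{LemNear} gives
\[
E[R_2\mid z]\le Ce^{L-cn}+C\varepsilon\le C\varepsilon ,
\]
because $L\le\sqrt n$. The contribution to $EI_3$ is at most $C\varepsilon p\sum_iEh_i(z)\le C\varepsilon w$.

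\paragraph{The maximizer.} If $a_i>0$, then $t^*$ is near and $H^*>0$. By Lemma \ref{LemNear} and
Chebyshev's inequality,
\[
E[R_1\mid z]\le Ce^{-cn}+\min\{1,C(\varepsilon/H^*)^2\}.
\]
Drop the restrictions on $y$ and $t^*$ in $a_i$, and undo the change of variables that led to \eqref{rep}. The
contribution to $EI_3$ is then at most
\begin{equation}\label{edge}
Ce^{-cn}w+E\big[\min\{1,C(\varepsilon/H^*)^2\};\ H^*>0\big].
\end{equation}
By Lemma \ref{LemMono}, for every $x>0$,
\[
P(0<H^*\le x)=w(b)-w(b+x/b)\le w\,\frac{\Psi(b)-\Psi(b+x/b)}{\Psi(b)}\le2xw .
\]
So the expectation in \eqref{edge} is at most
$\int_0^1P(0<H^*\le C\varepsilon/\sqrt x)\,dx\le C\varepsilon w$.

We have shown that $E(I_1+I_2+I_3)\le C\varepsilon w$. With \eqref{oneside}, this proves Theorem \ref{ThmRate}.

\section{Proof of Theorem \ref{ThmFinite}}\label{SecFinite}

\subsection{A multiplicative comparison inequality}

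\begin{proposition}\label{PropComp}
Let $X$ and $Y$ be standardized Gaussian vectors in $\R^N$, $N\ge3$. Suppose that, for some $\kappa\ge1$,
$E(Y_i-Y_j)^2\le\kappa E(X_i-X_j)^2$ for all $i,j$. Then, for every $u\in\R^N$,
\[
\min\{P(Y_i>u_i\mbox{ for some }i),\ 1/2\}\le\kappa^{\log N}P(X_i>u_i\mbox{ for some }i).
\]
\end{proposition}

\begin{proof}
Let $Z$ be an independent standard normal variable. For $0<a\le1$ put $Y_i^a=\sqrt aY_i+\sqrt{1-a}Z$, and let
$W(a)=P(Y_i^a>u_i\mbox{ for some }i)$. By G3, $W$ is nondecreasing and $W(1/\kappa)$ is at most the
probability on the right side. By continuity we may assume that $Y$ is nondegenerate when comparing $W(1)$
with $W(1/\kappa)$. Then $W$ is continuously differentiable, and it suffices to prove that
\begin{equation}\label{diff}
aW'(a)\le W(a)\log N\qquad\mbox{whenever }W(a)\le1/2 .
\end{equation}
Since $(Y^a)^{a'}$ has the law of $Y^{aa'}$, we need only treat $a=1$. Write $w=W(1)\le1/2$.

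Represent $Y_i=\ip g{\theta_i}$, and let $s_i$ be the Gaussian surface measure of the $i$th facet of the
polyhedron $\{x:\ip x{\theta_j}\le u_j\mbox{ for all }j\}$. Thus $-s_i$ is the derivative of $w$ with respect
to $u_i$. Let $A(x)=P(Y_i>u_i+x\mbox{ for some }i)=\Psi(q(x))$, with $q$ as in G4. Conditioning on $Z$ and
expanding to first order in $1-a$ gives
\[
2W'(1)=\sum_iu_is_i-A''(0).
\]
At $x=0$ we have $q\ge0$, $q'\ge1$, $q''\le0$ and $\varphi(q)q'=\sum_is_i$. Hence
$A''(0)=q\varphi(q)q'^2-\varphi(q)q''\ge q\sum_is_i$, and
\begin{equation}\label{facet}
2W'(1)\le\sum_is_i(u_i-q).
\end{equation}
Here $u_i\ge q$, because $\Psi(u_i)\le w=\Psi(q)$.

As in Nazarov \cite{Naz03}, consider the prisms swept out by moving each facet along its outer normal. They lie
outside the polyhedron and are disjoint up to null sets. Their Gaussian measures $\nu_i$ therefore satisfy
$\sum_i\nu_i\le w$. They also satisfy $\nu_i\le\Psi(u_i)$ and $s_i=\nu_i\lambda(u_i)$, where
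$\lambda=\varphi/\Psi$. The function $\lambda(x)/x$ decreases on $(0,\infty)$, so
\[
\lambda(u_i)(u_i-q)\le2\int_q^{u_i}\lambda(x)\,dx=2\log\frac w{\Psi(u_i)}\le2\log\frac w{\nu_i}.
\]
Put $\nu=\sum_i\nu_i/w\le1$. By \eqref{facet} and Jensen's inequality,
\[
W'(1)\le\sum_i\nu_i\log(w/\nu_i)\le w\nu\log(N/\nu)\le w\log N ,
\]
where the last step uses $N\ge3$. This is \eqref{diff}.
\end{proof}

\subsection{Analysis of the estimator}

Represent the standardized field by unit vectors $\theta_t$, so that $\hat\theta_t=G\theta_t/|G\theta_t|$. We
argue as in the Johnson--Lindenstrauss lemma \cite{JL84}. For $\gamma\in(0,1/2)$, Bernstein's inequality shows that
the restriction of $G/\sqrt n$ to a fixed plane has both singular values in $[1-\gamma,1+\gamma]$, except with
probability $Ce^{-cn\gamma^2}$. Take $\gamma=c\varepsilon/\log N$. For $n\ge n_0$, with probability at least
$1-\delta$, this holds for all planes spanned by two of the $\theta_t$. Correlations equal to $\pm1$ are preserved
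exactly. Lemma \ref{LemAngle} then gives
\[
\kappa^{-1}(1-r(s,t))\le1-\hat r(s,t)\le\kappa(1-r(s,t))\qquad\mbox{for all }s,t,
\]
where $\kappa=1+C\gamma$ satisfies $\kappa^{\log N}\le1+\varepsilon$.

This event does not depend on $u$. On it, let $w[u]\le1/4$. Proposition \ref{PropComp} gives
$\min(\hat w_n[u],1/2)\le(1+\varepsilon)w[u]<1/2$, so that $\hat w_n[u]\le(1+\varepsilon)w[u]$. With the two
vectors interchanged, it gives $w[u]\le(1+\varepsilon)\hat w_n[u]$. This proves the first assertion.

Finally, $\hat w_n(b)$ is the Gaussian measure of a union of $N$ half-spaces of $\R^n$. Apply the first
assertion and the algorithm of Section \ref{SecKLM}, each with parameters $(\varepsilon/3,\delta/2)$. This
gives accuracy $(\varepsilon,\delta)$ at the stated cost.

\appendix
\bigskip
\centerline{\Large\bf Supplemental Material}

\section{Proof of Proposition \ref{PropD}}

In both parts, take a maximal set $t_1,\dots,t_J$ whose mutual distances exceed $\tau$, and assign each point of
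$T$ to a nearest $t_i$. This gives the first half of D1. The bounds below show that $J$ is finite.

\paragraph{Part (i).} Iterating the doubling property shows that a ball of radius $\ell\tau$ contains at most
$(8\ell)^k$ of the $t_j$. If $\tau=\sqrt D/b$, this gives D2 for $D\ge3k$. If $\tau=1$, it gives $J\le16^k$, and
so D2 holds for $D\ge4k$. By G2,
\[
E\sup_{T_i}f\le C\int_0^\tau\sqrt{k\log(4\tau/x)}\,dx\le C\tau\sqrt k ,
\]
which gives the second half of D1 for $D=Ck$.

\paragraph{Part (ii).} Write $\Lambda=\Lambda(b)$ and $D=C_3(1+\Lambda)$, with $C_3$ a large universal
constant. We use the notation of Section \ref{SecRate}, together with \eqref{H} and \eqref{pair}. These two
formulas do not depend on admissibility. They hold for countable $T$ if $\ip z{\theta_t}$ is read as the
residual $f(t)-r(t,t_i)f(t_i)$.

Let $m$ be the smallest median of $M$, so that $0\le m\le b$. By Lemma \ref{LemMono},
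$e^\Lambda\ge1/(2\Psi(m))\ge e^{m^2/2}$. Hence $EM\le m+1\le C\sqrt{1+\Lambda}$. If $\tau=1$, this gives D1.
It also gives $\log J\le C(1+\Lambda)$ by G2, so that $J\le2^D$ and D2 holds.

Now let $\tau=\sqrt D/b<1$. Take any $J'\le e^{D/8}$ of the centers. The Cauchy--Schwarz inequality and
\eqref{pair} give
\[
w(b)\ge\frac{(J'\Psi(b))^2}{J'\Psi(b)+2pJ'^2e^{-D/8}}\ge\frac{J'\Psi(b)}5 .
\]
So $\min(J,\lfloor e^{D/8}\rfloor)\le5e^\Lambda$. For large $C_3$ it follows that $J\le5e^\Lambda\le2^D$, which
gives D2.

It remains to bound $E\sup_{T_i}f$. Let $m_i$ be a median of $\sup_{T_i}\ip z{\theta_t}$, and suppose that
$bm_i\ge3D/4$. On $T_i$ we have $0\le r\le1$ and $b^2\rho^2\le D$. By \eqref{H}, $M>b$ whenever $-D/4<y<0$ and the
supremum is at least $m_i$. Since $D\le b^2$, this implies
\[
w(b)\ge\frac p2\int_{-D/4}^0e^{-y}\beta(y)\,dy\ge\frac p2\int_0^{D/4}e^{7x/8}\,dx\ge\frac{\Psi(b)}2e^{D/5},
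\]
which contradicts \eqref{Lambda} when $C_3$ is large. Thus $bm_i<3D/4$. Finally,
$f(t)-f(t_i)=\ip z{\theta_t}-(\rho^2/2)f(t_i)$, so G1 yields
\[
E\sup_{T_i}f\le m_i+\tau+\frac{\tau^2}2\le\frac{3D/4+2\sqrt D}b\le\frac Db=\tau\sqrt D .
\]
This completes the proof.

\end{document}
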